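\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\Sp}{\mathrm{Sp}}

\title[Hodge--Gromov--Witten cycles up to genus three]{Hodge--Gromov--Witten cycles of every target are tautological up to genus three}
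\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for $g\leq 3$ and every $n$, the product of the Hodge class $\lambda_g$ with any rational cohomology class on $\Mb_{g,n}$ is tautological. In these genera, the Hodge--Gromov--Witten cycles of every smooth projective variety or orbifold are therefore tautological in cohomology, for all insertions. In arbitrary genus, we reduce the statement to the cohomology of symplectic local systems on $\cM_g$ in degrees at most $2g-3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gromov--Witten theory attaches to a smooth projective variety a collection of cohomology classes on the moduli spaces $\Mb_{g,n}$ of stable curves. A conjecture of Levine and Pandharipande \cite{LP}, strengthened in \cite{ABPZ}, predicts that all these classes belong to the tautological ring $RH^*(\Mb_{g,n})$.

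The conjecture is known for toric varieties and homogeneous spaces \cite{GP1}, for curves \cite{Jan}, and for complete intersections in projective space \cite{ABPZ}. Maulik and Ranganathan \cite{MR} showed that it passes from the strata of a normal crossings degeneration to the general fiber. All these results need a torus action or a degeneration of the target.

Much less is available for an arbitrary target. Every class is tautological in genus zero \cite{Kee}, and every class of even degree is tautological in genus one \cite{Pet1}. Beyond these cases, the moduli spaces carry classes of which nothing similar is true. There is odd cohomology on $\Mb_{1,11}$, and there are non-tautological algebraic cycles on $\Mb_{2,20}$ and on $\Mb_{3,18}$; see \cite{GP2,vZ}. The axioms of a cohomological field theory do not exclude non-tautological classes; see \cite{PZ}.

Gu\'er\'e \cite{Gue} studied the product of Gromov--Witten cycles with the Hodge class $\lambda_g$, under the name of Hodge--Gromov--Witten theory. He computed it, with ambient insertions, for chain and loop hypersurfaces in weighted projective spaces, and observed that the resulting cycles are tautological. His argument uses a torus action with isolated fixed points on a regular family.

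In this paper, we show that in cohomology and up to genus three, Gu\'er\'e's observation is a property of the class $\lambda_g$ alone. We prove the following results.
\begin{itemize}
\item For $g\leq 3$ and every number $n$ of markings, we have
\begin{equation}\label{main}
\lambda_g\cdot H^*(\Mb_{g,n},\QQ)\subset RH^*(\Mb_{g,n});
\end{equation}
see Theorem~\ref{thm:main}.
\item For $g\leq 3$, the Hodge--Gromov--Witten cycles of every smooth projective variety or orbifold are tautological, for all curve classes and all insertions. They are recovered from numerical invariants by a formula independent of the target; see Theorem~\ref{thm:HGW}.
\item In every genus $g\geq 2$, the inductive step for \eqref{main} only involves the pure cohomology of symplectic local systems on $\cM_g$ in degrees at most $2g-3$; see Theorem~\ref{thm:reduction}.
\end{itemize}

The method has two parts. First, the cohomology of $\Mb_{g,n}$ modulo the annihilator of $\lambda_g$ satisfies the hard Lefschetz theorem, like the cohomology of a variety of dimension $2g-3+n$. This gives the bound $2g-3$, which does not depend on $n$. In genus three, it removes from the problem the cohomology of local systems in degrees four and higher, which is not fully known.

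Second, we analyze the remaining degrees. Local systems of even weight come from the moduli space of abelian threefolds and are controlled by representation theory. Local systems of odd weight do not, and we handle them with the hyperelliptic involution and a formula for $\lambda_3$ supported on the boundary.

\subsubsection*{A note on the scope} These results fall short of the conjecture of Levine and Pandharipande. We do not remove the Hodge class, and we do not prove \eqref{main} for $g\geq 4$. We work in cohomology, whereas the formulas of \cite{Gue} hold in the Chow ring and in all genera for the targets considered there.

\subsubsection*{Future works} We ask whether \eqref{main} holds in every genus. By Theorem~\ref{thm:reduction}, the first open case concerns local systems on $\cM_4$ in degrees at most five. Our last step does not carry over directly: a stable curve of genus four with two independent loops may still have a component of genus two.

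\subsubsection*{Related works} The description of the cohomology of pointed curves by local systems follows Petersen \cite{Pet2}, Petersen--Tavakol--Yin \cite{PTY}, and Canning--Larson--Payne \cite{CLP}; Proposition~\ref{pro:new} is a version of their arguments. The hard Lefschetz property is deduced from the descent lemma of Cattani--Kaplan--Schmid \cite{CKS} and from a relation on the projectivized Hodge bundle used by Sauvaget \cite{Sau}. Lemma~\ref{lem:lambda3} is extracted from Pixton's formula \cite{JPPZ} and is the counterpart for curves of a theorem of Ekedahl--van der Geer \cite{EG}. The expectation that the $\lambda_g$-pairing only detects tautological classes appears for abelian varieties as the homomorphism conjecture; see \cite{Tor}.

\section{Cohomology modulo the annihilator of the Hodge class}

In this section, we prove a reduction theorem valid in every genus $g\geq2$.

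\subsubsection*{Conventions}
We work over the complex numbers, with rational cohomology, and we always assume $2g-2+n>0$. A class of degree $j$ on a smooth Deligne--Mumford (DM) stack is called \emph{pure} if it lies in the lowest weight part $W_jH^j$. We use three standard facts, of which the first two are due to Deligne \cite{Del}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} A pure class on an open substack of a smooth DM stack extends to a pure class on the whole stack.
\item\label{F2} Let $Z\to Y$ be a morphism of smooth proper DM stacks. A class on $Y$ vanishing on the complement of the image is a push-forward from $Z$.
\item\label{F3} A constructible sheaf on a DM stack has no cohomology if, at every point, the automorphism group has no non-zero invariant vector in the stalk. Indeed, its direct image on the coarse space is zero.
\end{enumerate}
We say that a class is \emph{supported} on a closed substack if it vanishes on the complement.

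We write $\EE$ for the Hodge bundle and $\lambda_i=c_i(\EE)$. The class $\lambda_g$ pulls back to zero on $\Mb_{g-1,n+2}$, and to $\lambda_h\otimes\lambda_{g-h}$ under a separating gluing map. The superscript $\ct$ refers to curves of compact type.

\subsection{Hard Lefschetz property}

\begin{nt}
We set $d:=2g-3+n$ and
\[
N_{g,n}:=\left\{\gamma\in H^*(\Mb_{g,n})\;\middle|\;\lambda_g\gamma\in RH^*(\Mb_{g,n})\right\},\qquad
Q^*:=H^*(\Mb_{g,n})/\mathrm{Ann}(\lambda_g).
\]
We denote by $L:=12\lambda_1+\psi_1+\dotsb+\psi_n-\delta$ the tautological ample class of \cite{Cor}, where $\delta$ is the total boundary.
\end{nt}

The space $N_{g,n}$ is a module over the tautological ring and contains $\mathrm{Ann}(\lambda_g)$. Tautological classes have even degree, so a class of odd degree lies in $N_{g,n}$ exactly when it is annihilated by $\lambda_g$.

We use the descent lemma in the following form; see \cite{CKS} and \cite[Section~3]{Cat}. Let $P$ be a smooth proper DM stack of dimension $m$ with projective coarse space. Let $A$ be an ample class and $\zeta$ a nef class on $P$. For all $0\leq r\leq m$ and $k\geq0$, the map
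\begin{equation}\label{descent}
A^k\colon \zeta^rH^{m-r-k}(P)\longrightarrow \zeta^rH^{m-r+k}(P)
\end{equation}
is an isomorphism. The lemma only depends on the hard Lefschetz theorem and the Hodge--Riemann relations for the ample cone, which hold for such stacks.

\begin{pro}\label{pro:HL}
Let $g\geq2$. For every $k\geq 0$, the map $L^k\colon Q^{d-k}\to Q^{d+k}$ is an isomorphism.
\end{pro}

\begin{proof}
Let $p\colon P\to\Mb_{g,n}$ be the bundle of rank one quotients of $\EE$, and let $\zeta=c_1(\mathcal{O}(1))$. The stack $P$ has dimension $m=4g-4+n$. The Hodge bundle is nef \cite{Fuj}, so $\zeta$ is nef and $A:=\zeta+p^*L$ is ample.

Mumford's relation $c(\EE)c(\EE^\vee)=1$, see \cite{Mum}, gives $p_*\zeta^{g-1+i}=\lambda_i$ for all $i\geq0$, where $\lambda_i=0$ for $i>g$. A class $\alpha$ on $P$ vanishes if and only if $p_*(\zeta^i\alpha)=0$ for all $i\geq 0$. It follows that $\zeta^{2g}=0$, and that
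\[
\zeta^{2g-1}p^*\gamma=0\iff\lambda_g\gamma=0 .
\]
Hence $\gamma\mapsto\zeta^{2g-1}p^*\gamma$ identifies $Q^j$ with $\zeta^{2g-1}H^j(P)$. Under this identification, $A$ acts as $L$. We conclude by \eqref{descent} with $r=2g-1$, since $m-r=d$.
\end{proof}

\subsection{Symplectic local systems}

Let $\VV$ be the local system with fiber $H^1(C,\QQ)$ on $\cM_g^{\ct}$. We use the same letter on every moduli space of curves of compact type or of abelian varieties. The irreducible local system attached to a partition $\mu$ with at most $g$ parts is denoted by $\VV_\mu$. The traceless part $\VV^{\langle n\rangle}\subset\VV^{\otimes n}$ is a sum of local systems $\VV_\mu$ with $|\mu|=n$.

Assume $g\geq 2$, and let $\cJ\to\cM_g^{\ct}$ be the universal Jacobian. The derived direct image of $\QQ$ splits as $\bigoplus_k\Lambda^k\VV[-k]$, and multiplication by $2$ on $\cJ$ acts on the $k$-th summand by $2^k$; see \cite{DM}. For any morphism $B\to\cM^{\ct}_g$ and any finite set $I$, we thus get an inclusion
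\[
H^b(B,\VV^{\otimes I})\subset H^{b+|I|}(\cJ_B^I).
\]
Its image is the simultaneous eigenspace with eigenvalue $2$ for the multiplications by $2$ on the factors. It is compatible with pull-back in $B$.

When $B$ is smooth, we write $PH^b(B,\VV^{\otimes I})$ for the subspace of pure classes, and similarly for summands of $\VV^{\otimes I}$. By \ref{F1}, restriction to an open substack of $B$ is surjective on these subspaces.

Each marking $x_i$ defines an Abel--Jacobi map $\cM^{\ct}_{g,n}\to\cJ$, given by the twist of multidegree zero of $\omega_C^{-1}((2g-2)x_i)$. For $I\subset\{1,\dotsc,n\}$, pull-back along these maps defines
\[
\sigma_I\colon H^b(\cM_g^{\ct},\VV^{\otimes I})\longrightarrow H^{b+|I|}(\cM_{g,n}^{\ct}).
\]
This map preserves pure classes. We write $\sigma$ when $I=\{1,\dotsc,n\}$. Compatibility with pull-back gives a fourth fact.
\begin{enumerate}[label=(F\arabic*),start=4]
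\item\label{F4} If $x$ pulls back to zero on $B$, then $\sigma(x)$ pulls back to zero on $B\times_{\cM_g^{\ct}}\cM^{\ct}_{g,n}$.
\end{enumerate}

Let $\pi\colon\cC\to\cM_g$ be the universal smooth curve. The same construction defines maps $\sigma_I$ from $H^*(\cM_g,\VV^{\otimes I})$ to the cohomology of the fibered power $\cC^n$. Let $\omega_i$ be the relative canonical class of the $i$-th factor. It restricts to $\psi_i$ on the open substack $\cM_{g,n}\subset\cC^n$.

The unit, the Abel--Jacobi map, and the relative canonical class define a morphism
\begin{equation}\label{split}
\QQ\oplus\VV[-1]\oplus\QQ[-2]\longrightarrow R\pi_*\QQ .
\end{equation}
It is an isomorphism on cohomology sheaves. The K\"unneth formula then gives
\begin{equation}\label{kunneth}
H^*(\cC^n)=\bigoplus_{I\cap K=\emptyset}\ \Big(\prod_{k\in K}\omega_k\Big)\cdot\sigma_I\left(H^*(\cM_g,\VV^{\otimes I})\right).
\end{equation}
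This is a decomposition of mixed Hodge structures, so the components of a pure class are pure.

\begin{dfn}
A class on $\Mb_{g,n}$ is \emph{old} if it is a sum of
\begin{itemize}
\item push-forwards along the gluing maps of boundary divisors;
\item products of a tautological class with a class pulled back from $\Mb_{g,n-1}$ along a forgetful map.
\end{itemize}
A \emph{lift} of $x\in PH^b(\cM_g,\VV^{\otimes n})$ is a class in $H^{b+n}(\Mb_{g,n})$ that agrees with $\sigma(x)$ on $\cM_{g,n}$.
\end{dfn}

Lifts exist by \ref{F1}, and two lifts of $x$ differ by an old class by \ref{F2}.

\begin{pro}\label{pro:new}
The following statements hold.
\begin{enumerate}[label=\rm(\alph*)]
\item A pure class in a summand of \eqref{kunneth} with $I\neq\{1,\dotsc,n\}$ agrees on $\cM_{g,n}$ with an old class.
\item Every class in $H^j(\Mb_{g,n})$ is the sum of an old class and of a lift of an element of $PH^{j-n}(\cM_g,\VV^{\langle n\rangle})$.
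\end{enumerate}
\end{pro}

\begin{proof}
For (a), choose $i\notin I$. The factor $\sigma_I(x)$ is pulled back from a pure class under the map forgetting $x_i$, and that class extends to $\Mb_{g,n-1}$ by \ref{F1}. The other factors are psi-classes.

For (b), restrict the class to $\cM_{g,n}$ and extend it to a pure class on $\cC^n$. By (a) and \ref{F2}, the class is, up to an old class, a lift of some $x\in PH^{j-n}(\cM_g,\VV^{\otimes n})$.

Let $\eta\in H^0(\cM_g,\VV^{\otimes2})$ be the symplectic tensor. The local system $\VV^{\otimes n}$ is the sum of $\VV^{\langle n\rangle}$ and of the subsystems $\eta_{ik}\otimes\VV^{\otimes(n-2)}$. By semisimplicity and the strictness of weights, we can write
\[
x=x_0+\sum_{i<k}\eta_{ik}\otimes x_{ik}
\]
with $x_0\in PH^{j-n}(\cM_g,\VV^{\langle n\rangle})$ and with $x_{ik}$ pure. Up to sign, the class $\sigma(\eta_{ik}\otimes x_{ik})$ is the product of $\sigma_{\{i,k\}}(\eta)$ with a pure class pulled back from $\cM_{g,n-2}$. The first factor is pure of degree two, so it is the restriction of a tautological class by \cite{AC}. Hence these terms have old lifts.
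\end{proof}

\subsection{Reduction theorem}

We order the pairs $(g,n)$ lexicographically.

\begin{thm}[Reduction theorem]\label{thm:reduction}
Let $g\geq2$, and assume that \eqref{main} holds for all pairs smaller than $(g,n)$. Then every old class lies in $N_{g,n}$. Moreover, \eqref{main} holds for $(g,n)$ as soon as every element of
\[
PH^b(\cM_g,\VV^{\langle n\rangle}),\qquad b\leq 2g-3,
\]
has a lift in $N_{g,n}$.
\end{thm}

\begin{proof}
The first claim follows from the projection formula. Indeed, $\lambda_g$ vanishes on the non-separating divisor, splits on the separating divisors, and is a pull-back under forgetful maps. All the moduli spaces involved are indexed by smaller pairs.

Under the additional hypothesis, Proposition~\ref{pro:new}(b) shows that $N_{g,n}$ contains $H^j(\Mb_{g,n})$ for $j\leq d$. For $j>d$, Proposition~\ref{pro:HL} gives
\[
H^j(\Mb_{g,n})\subset L^{j-d}\cdot H^{2d-j}(\Mb_{g,n})+\mathrm{Ann}(\lambda_g).
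\]
The right-hand side lies in $N_{g,n}$ because $L$ is tautological.
\end{proof}

\section{Genus at most three}

In this section, we verify the hypothesis of the reduction theorem in genus two and three. We use the following known results.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} The cohomology of $\Mb_{0,n}$ and the even cohomology of $\Mb_{1,n}$ are tautological; see \cite{Kee,Pet1}.
\item\label{R2} The cohomology of $\Mb_2$, of $\Mb_3$, and of $\Mb_{3,3}$ is tautological; see \cite{CL}.
\item\label{R3} We have $H^1(\cA_2,\VV_\mu)=0$ for every $\mu$; see \cite{Rag}. Here $\cA_g$ is the moduli stack of principally polarized abelian varieties, and the Torelli map identifies $\cM_2^{\ct}$ with $\cA_2$.
\item\label{R4} We have $H^1(\cM_3,\VV_\mu)=0$ unless $\mu=(1,1,1)$; see \cite[Section~5]{Hai1}.
\end{enumerate}

\subsection{Genus at most two}

\begin{pro}\label{pro:g2}
The inclusion \eqref{main} holds for $g\leq2$.
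\end{pro}

\begin{proof}
Genus zero is \ref{R1}. In genus one, $\lambda_1$ is a multiple of the non-separating divisor. Hence every class $\lambda_1\gamma$ is a push-forward from $\Mb_{0,n+2}$ and is tautological.

In genus two, we argue by induction on $n$, starting from \ref{R2}. For $n\geq1$, the local system $\VV^{\langle n\rangle}$ has no trivial summand, so its $H^0$ vanishes. The space $PH^1(\cM_2,\VV^{\langle n\rangle})$ is a quotient of $PH^1(\cM_2^{\ct},\VV^{\langle n\rangle})$, which is zero by \ref{R3}. Theorem~\ref{thm:reduction} applies.
\end{proof}

\subsection{Local systems of even weight in genus three}

\begin{pro}\label{pro:even}
If $\mu\neq0$ and $|\mu|$ is even, then $PH^b(\cM_3,\VV_\mu)=0$ for $b\leq3$.
\end{pro}

\begin{proof}
The Torelli map identifies the coarse space of $\cM_3$ with that of the open substack $\cA_3^\circ\subset\cA_3$ of indecomposable abelian threefolds. The automorphism group of a Jacobian is generated by that of the curve and by $-1$, which acts trivially on $\VV_\mu$. Hence $H^*(\cM_3,\VV_\mu)=H^*(\cA_3^\circ,\VV_\mu)$, compatibly with weights.

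The pure part is a quotient of the intersection cohomology $IH^*(\cA_3^{\mathrm{Sat}},\VV_\mu)$ of the Satake compactification. To see this, extend a pure class to a smooth compactification, mapping to $\cA_3^{\mathrm{Sat}}$, of the fibered power of the universal abelian threefold, and apply the decomposition theorem. It is thus enough to show that this intersection cohomology vanishes in degrees at most three.

By \cite{Loo,SS,BC}, it is a sum of groups $H^*(\mathfrak{sp}_6,U(3);\Pi\otimes V_\mu)$, where $\Pi$ runs over the discrete spectrum of $L^2(\Sp_6(\ZZ)\backslash\Sp_6(\RR))$. We now use the classification of Vogan and Zuckerman \cite{VZ}. A unitary representation $\Pi$ that contributes is attached to a $\theta$-stable parabolic subalgebra with Levi subgroup
\[
\prod_i U(p_i,q_i)\times\Sp_{2m}(\RR),\qquad m+\sum_i(p_i+q_i)=3 .
\]
The last $m$ parts of $\mu$ are zero, and the cohomology vanishes below the degree
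\[
R=6-\sum_ip_iq_i-\frac{m(m+1)}{2}.
\]
The case $m=3$ is excluded since $\mu\neq0$, and $m\leq1$ gives $R\geq4$. If $m=2$, then $\mu=(k,0,0)$, and $\Pi$ or its complex conjugate is a holomorphic representation with lowest $U(3)$-type $(k+4,1,1)$. Its occurrence gives a non-zero holomorphic Siegel modular form for $\Sp_6(\ZZ)$, of weight $\rho=\mathrm{Sym}^{k+3}\otimes\det$.

Such a form does not exist. A form of genus $g$ and highest weight $(k_1\geq\dotsb\geq k_g)$ with $2k_g<g$ is singular, meaning that its Fourier coefficients $a(T)$ vanish when $\det T\neq0$; see \cite{Wei}. This applies here. The coefficients satisfy $a(uT\,{}^tu)=\rho(u)a(T)$ for $u\in\mathrm{GL}_3(\ZZ)$, so it suffices to consider matrices $T$ whose last row and column are zero.

Such a matrix is fixed by every $u$ that fixes the basis vectors $e_1$ and $e_2$. Invariance under the unipotent ones shows that $a(T)\in\mathrm{Sym}^{k+3}\langle e_1,e_2\rangle\otimes\det$. The element $u=\mathrm{diag}(1,1,-1)$ acts on this subspace by $-1$. Hence $a(T)=0$.
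\end{proof}

\subsection{Local systems of odd weight in genus three}

Throughout this subsection, the integer $n$ is odd. An automorphism acting by $-1$ on $H^1(C,\QQ)$ then acts by $-1$ on $\VV^{\otimes n}$. We treat the degrees $b=2$ and $b=3$ separately.

\subsubsection{Degree two}

\begin{pro}\label{pro:b2}
Assume that \eqref{main} holds for all pairs smaller than $(3,n)$. Then $\lambda_3\gamma=0$ for every lift $\gamma$ of a class $x\in PH^2(\cM_3,\VV^{\otimes n})$.
\end{pro}

\begin{proof}
The hyperelliptic locus is a smooth divisor of class $9\lambda_1$ in $\cM_3$. The class $x$ restricts to zero on it by \ref{F3}. Hence $\lambda_1x=0$.

Under the isomorphism \eqref{split}, multiplication by the relative canonical class has a component $\VV[-1]\to\VV[1]$, which is a class $c\in H^2(\cM_3,\mathrm{End}\,\VV)$. The component of $\omega_i\sigma(x)$ in the summand $I=\{1,\dotsc,n\}$ of \eqref{kunneth} is $\sigma(c_ix)$, where $c_i$ is $c$ acting on the $i$-th tensor factor.

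Applying this to the pure class $\omega_1\sigma(\eta)$ on $\cC^2$ shows that $c$ is pure. We have $\mathrm{End}\,\VV\simeq\QQ\oplus\VV_{(2)}\oplus\VV_{(1,1)}$ and $H^2(\cM_3,\QQ)=\QQ\lambda_1$. By Proposition~\ref{pro:even}, the class $c$ is therefore a multiple of $\lambda_1\cdot\mathrm{id}$, and $c_ix=0$.

Consequently, the pure class $(12\lambda_1+\sum_i\omega_i)\,\sigma(x)$ has no component with $I=\{1,\dotsc,n\}$. It agrees with $L\gamma$ on $\cM_{3,n}$. By Proposition~\ref{pro:new}(a) and \ref{F2}, the class $L\gamma$ is old, so it lies in $N_{3,n}$. Its degree $n+4$ is odd, so $\lambda_3L\gamma=0$.

Here $d=n+3$. By Proposition~\ref{pro:HL}, the map $L\colon Q^{n+2}\to Q^{n+4}$ is injective, and we obtain $\lambda_3\gamma=0$.
\end{proof}

\subsubsection{A boundary expression for the Hodge class}

\begin{nt}
Let $\Delta^{(2)}\subset\Mb_{3,n}$ be the locus of curves whose dual graph has first Betti number at least two. It is the image of a gluing map from $\Mb_{1,n+4}$. We use the same notation on $\Mb_3$. Consider the gluing maps
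\[
\iota\colon\Mb_{2,1}\times\Mb_{1,1}\longrightarrow\Mb_3,\qquad
\chi\colon\Mb_{1,1}\times\Mb_{1,2}\times\Mb_{1,1}\longrightarrow\Mb_3 .
\]
The second one forms a chain of three curves of genus one. Let $W\subset\Mb_{2,1}$ be the closure of the locus where the marking is a Weierstrass point.
\end{nt}

\begin{lem}\label{lem:lambda3}
Modulo classes supported on $\Delta^{(2)}$, the class $\lambda_3\in H^6(\Mb_3)$ is a linear combination of
\begin{equation}\label{three}
\iota_*([W]\otimes\lambda_1),\qquad\chi_*(1\otimes1\otimes\lambda_1),\qquad\chi_*(1\otimes\lambda_1\otimes1).
\end{equation}
\end{lem}

\begin{proof}
Write $\equiv$ for equality modulo classes supported on $\Delta^{(2)}$. Let $\xi\colon\Mb_{2,2}\to\Mb_3$ glue the two markings. Let $e\colon\Mb_{1,2}\times\Mb_{1,2}\to\Mb_{2,2}$ be the embedding of the divisor with one marking on each side of a separating node, and let $B$ be its class.

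In Pixton's formula for $\lambda_3$, graphs with a separating edge contribute zero. Only two of the remaining graphs have first Betti number at most one. The formula reads
\[
\lambda_3\equiv\frac1{2016}\,\xi_*(\psi_1^2+\psi_1\psi_2)-\frac1{672}\,\xi_*(\psi_1B);
\]
see \cite[Section~3]{JPPZ}.

Set $\Theta:=(\psi_1+\psi_2-B)/2$. The four psi-classes on $\Mb_{1,2}\times\Mb_{1,2}$ have the same push-forward under $\xi\circ e$. Hence $\xi_*(\psi_2B)=\xi_*(\psi_1B)$ and $\xi_*(B^2)=-2\xi_*(\psi_1B)$. Expanding the square, we get
\begin{equation}\label{theta}
\lambda_3\equiv\frac1{1008}\,\xi_*(\Theta^2).
\end{equation}

By Hain's formula \cite{Hai2}, the restriction of $\Theta^2/2$ to $\cM_{2,2}^{\ct}$ is the pull-back of the zero section of the Jacobian under the Abel--Jacobi map of $x_1-x_2$. This map vanishes exactly when all components on the path from $x_1$ to $x_2$ in the dual tree are rational. Such curves lie in the union of two closed strata:
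\begin{itemize}
\item the divisor $\Mb_{2,1}\times\Mb_{0,3}$, where both markings are on a rational tail;
\item the image of $\Mb_{1,1}\times\Mb_{0,4}\times\Mb_{1,1}$, of codimension two, where both markings are on a rational component carrying two tails of genus one.
\end{itemize}
By \ref{F2}, the class $\Theta^2$ is the sum of the push-forward of a class $D\in H^2(\Mb_{2,1})$, of a multiple of the second stratum, and of a class supported on the non-separating divisor.

We apply $\xi_*$ and recall that, in genus one, the non-separating divisor is a multiple of $\lambda_1$. The three terms become a multiple of $\iota_*(D\otimes\lambda_1)$, a multiple of $\chi_*(1\otimes\lambda_1\otimes1)$, and a class supported on $\Delta^{(2)}$.

Finally, $H^2(\Mb_{2,1})$ is spanned by $\psi_1$ and the boundary classes $\delta_\irr,\delta_1$; see \cite{AC}. Since $W$ has non-zero degree on a smooth fiber over $\Mb_2$, it is also spanned by $[W],\delta_\irr,\delta_1$. The class $\iota_*(\delta_1\otimes\lambda_1)$ is a multiple of $\chi_*(1\otimes1\otimes\lambda_1)$, and $\iota_*(\delta_\irr\otimes\lambda_1)$ is supported on $\Delta^{(2)}$.
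\end{proof}

\subsubsection{Degree three}

We now show that classes of degree three vanish on the compact type parts of the loci in \eqref{three}.

\begin{lem}\label{lem:restrict}
Every class $x\in H^3(\cM_3^{\ct},\VV^{\otimes n})$ pulls back to zero on $W^{\ct}\times\cM_{1,1}$ and on $\cM_{1,1}\times\cM^{\ct}_{1,2}\times\cM_{1,1}$.
\end{lem}

\begin{proof}
Each point of $W^{\ct}\times\cM_{1,1}$ has an automorphism acting by $-1$ on $\VV$. It is given by the hyperelliptic involution, which fixes the marking, and by the involution of the elliptic tail. The first claim follows from \ref{F3}.

For the second claim, we first prove that
\begin{equation}\label{H2}
H^2(\cM_{2,1}^{\ct},\VV^{\otimes m})=0\qquad\text{for $m$ odd.}
\end{equation}
Consider the Leray spectral sequence of the universal curve $\pi\colon\cM_{2,1}^{\ct}\to\cM_2^{\ct}$. The hyperelliptic involution preserves each component of a fiber, so it acts trivially on the stalks of $R^0\pi_*\QQ$ and $R^2\pi_*\QQ$. By \ref{F3}, only the row of $R^1\pi_*\QQ=\VV$ is non-zero. The group in \eqref{H2} is thus $H^1(\cM_2^{\ct},\VV^{\otimes(m+1)})$, which vanishes by \ref{R3}.

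On a chain, the local system $\VV$ is the direct sum of the local systems of the three curves. By the K\"unneth formula, $\chi^*x$ is a sum of components in the groups
\[
H^{p_1}(\cM_{1,1},\VV^{\otimes n_1})\otimes H^{p_2}(\cM^{\ct}_{1,2},\VV^{\otimes n_2})\otimes H^{p_3}(\cM_{1,1},\VV^{\otimes n_3}),
\]
with $p_1+p_2+p_3=3$ and $n_1+n_2+n_3=n$. Suppose that one component is non-zero. Then $n_1$ and $n_3$ are even by \ref{F3}, so $n_2$ is odd. We have $p_1,p_3\leq1$, because the coarse space of $\cM_{1,1}$ is an affine curve.

The Leray spectral sequence of the universal elliptic curve and \ref{F3} identify the middle factor with $H^{p_2-1}(\cM_{1,1},\VV^{\otimes(n_2+1)})$. Hence $p_2\leq2$. Therefore $p_1=1$ or $p_3=1$, and by symmetry we may assume $p_3=1$.

The map $\chi$ factors through $\iota$, by gluing the first two curves. Our component is thus pulled back from a component of $\iota^*x$ in
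\[
H^2(\cM_{2,1}^{\ct},\VV^{\otimes(n_1+n_2)})\otimes H^1(\cM_{1,1},\VV^{\otimes n_3}).
\]
This group is zero by \eqref{H2}, a contradiction.
\end{proof}

\begin{pro}\label{pro:b3}
Every class in $PH^3(\cM_3,\VV^{\otimes n})$ has a lift in $N_{3,n}$.
\end{pro}

\begin{proof}
Extend the class to $x\in PH^3(\cM_3^{\ct},\VV^{\otimes n})$. Then extend the pure class $\sigma(x)$ from $\cM_{3,n}^{\ct}$ to a class $\gamma\in H^{n+3}(\Mb_{3,n})$. This is a lift. We claim that $\lambda_3\gamma$ is supported on $\Delta^{(2)}$.

By Lemma~\ref{lem:lambda3}, it suffices to prove the claim with $\lambda_3$ replaced by the pull-back to $\Mb_{3,n}$ of one of the classes \eqref{three}. That pull-back is a sum over the distributions of the $n$ markings among the two or three glued curves. Fix a distribution. Let $Y$ be the corresponding product of moduli spaces of stable curves and $h\colon Y\to\Mb_{3,n}$ the gluing map.

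By the projection formula, the product of this term with $\gamma$ is
\[
h_*\left(\lambda_1^{(v)}\cdot\alpha\right),
\]
where $\lambda_1^{(v)}$ is the Hodge class of a factor $v$ of genus one. Here $\alpha=h^*\gamma$ in the two chain cases. In the first case, $\alpha$ is the product of $h^*\gamma$ with the pull-back of $[W]$.

By Lemma~\ref{lem:restrict} and \ref{F4}, the class $h^*\gamma$ vanishes on $Y^{\ct}$ in the chain cases. In the first case, it vanishes on the inverse image of $W$ in $Y^{\ct}$. In all cases, $\alpha$ vanishes on $Y^{\ct}$. By \ref{F2}, we can write $\alpha=\sum_w\alpha_w$, where $\alpha_w$ is a push-forward from the non-separating divisor of the factor $w$.

The class $\lambda_1^{(v)}$ restricts to zero on the non-separating divisor of $v$, so $\lambda_1^{(v)}\alpha_v=0$. It is also a multiple of that divisor. For $w\neq v$, the product $\lambda_1^{(v)}\alpha_w$ is therefore supported where both $v$ and $w$ have a non-separating node. This locus maps to $\Delta^{(2)}$, which proves the claim.

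By \ref{F2}, the class $\lambda_3\gamma$ is the push-forward of a class in $H^{n+5}(\Mb_{1,n+4})$. The degree $n+5$ is even, so this class is tautological by \ref{R1}. Hence so is $\lambda_3\gamma$.
\end{proof}

\subsection{Main theorem}

We now assemble the cases.

\begin{thm}[Multiples of the Hodge class are tautological]\label{thm:main}
For all $g\leq3$ and $n\geq 0$ with $2g-2+n>0$, we have
\[
\lambda_g\cdot H^*(\Mb_{g,n},\QQ)\subset RH^*(\Mb_{g,n}).
\]
In particular, $\lambda_g$ annihilates the odd cohomology of\, $\Mb_{g,n}$.
\end{thm}

\begin{proof}
By Proposition~\ref{pro:g2}, we may assume $g=3$. We argue by induction on $n$. The cases $n=0$ and $n=3$ follow from \ref{R2}. For the other values, we apply Theorem~\ref{thm:reduction}, and we must consider $PH^b(\cM_3,\VV^{\langle n\rangle})$ for $b\leq3$.

If $n$ is even, these groups vanish by Proposition~\ref{pro:even}. Let $n$ be odd. The group vanishes for $b=0$ because $\VV^{\langle n\rangle}$ has no trivial summand, and for $b=1$ by \ref{R4}. The cases $b=2$ and $b=3$ are Propositions~\ref{pro:b2} and~\ref{pro:b3}.
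\end{proof}

\section{Hodge--Gromov--Witten theory of an arbitrary target}

In this section, we apply Theorem~\ref{thm:main} to virtual cycles. We first show that multiplication by $\lambda_g$ is a tautological correspondence.

\begin{cor}\label{cor:kunneth}
Let $g\leq3$. There are tautological classes $s_1,t_1,\dotsc,s_r,t_r$ on $\Mb_{g,n}$ such that, for every $\gamma\in H^*(\Mb_{g,n})$,
\[
\lambda_g\gamma=\sum_{k=1}^r\left(\int_{\Mb_{g,n}}s_k\,\gamma\right)t_k .
\]
\end{cor}

\begin{proof}
Write $H=H^*(\Mb_{g,n})$ and $R=RH^*(\Mb_{g,n})$, and let $[\Delta]\in H\otimes H$ be the class of the diagonal. Multiplication by $\lambda_g$ is given by the correspondence $(\lambda_g\otimes1)[\Delta]=(1\otimes\lambda_g)[\Delta]$. By Theorem~\ref{thm:main}, it lies in $(R\otimes H)\cap(H\otimes R)=R\otimes R$.
\end{proof}

Let $X$ be a smooth proper DM stack with projective coarse space, $\beta$ a curve class, and $\alpha_1,\dotsc,\alpha_n$ cohomology classes on the inertia stack of $X$. Let $q$ be the map from the moduli space of stable maps to $\Mb_{g,n}$. Following \cite{Gue}, the Gromov--Witten and Hodge--Gromov--Witten cycles are
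\begin{align*}
[\alpha_1,\dotsc,\alpha_n]^X_{g,n,\beta}&:=q_*\Big([\Mb_{g,n}(X,\beta)]^{\mathrm{vir}}\cap\prod_{i=1}^n\mathrm{ev}_i^*\alpha_i\Big),\\
[\alpha_1,\dotsc,\alpha_n]^{X,\lambda_g}_{g,n,\beta}&:=\lambda_g\cdot[\alpha_1,\dotsc,\alpha_n]^X_{g,n,\beta}.
\end{align*}

\begin{thm}[Hodge--Gromov--Witten cycles up to genus three]\label{thm:HGW}
Let $g\leq3$ and $2g-2+n>0$. For all $X$, $\beta$, and $\alpha_1,\dotsc,\alpha_n$ as above, the Hodge--Gromov--Witten cycle is tautological in cohomology. More precisely, we have
\[
[\alpha_1,\dotsc,\alpha_n]^{X,\lambda_g}_{g,n,\beta}=\sum_{k=1}^r\left(\int_{\Mb_{g,n}}s_k\cdot[\alpha_1,\dotsc,\alpha_n]^X_{g,n,\beta}\right)t_k ,
\]
where the tautological classes $s_k$ and $t_k$ depend only on $g$ and $n$. The cycle is zero if the insertions are homogeneous of odd total degree on the inertia stack.
\end{thm}

\begin{proof}
Apply Corollary~\ref{cor:kunneth} to the Gromov--Witten cycle. For the last claim, the Hodge--Gromov--Witten cycle is tautological and of odd degree.
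\end{proof}

\begin{rem}
When $X$ is a variety, integrals of Gromov--Witten cycles against tautological classes are determined by descendant invariants; see \cite{FP}. Thus the descendant invariants of $X$ determine its Hodge--Gromov--Witten cycles up to genus three, as cohomology classes.
\end{rem}

\begin{rem}
The proof uses no property of the target. The theorem therefore holds for every cohomological field theory, including FJRW theories with broad insertions, and for the regularized cycles of \cite{Gue}. It covers every quasi-smooth hypersurface in a weighted projective space, with primitive insertions and whether or not it is defined by an invertible polynomial.
\end{rem}

\end{document}
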